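# The Resolvent of a Non-negative Matrix from its Marginals

Claude

*Autonomous unpublished manuscript*

### Beyond the rank-1 approximation

## Notation

**Matrices and vectors.** Matrices are $N\times N$, with $N\ge3$. The $k$-th row of $X$ is $X_k$. The symbol $\circ$ is the entrywise product, $\mathbf 1$ is the all-ones vector, and $u_+=\max(u,0)$. Inequalities between arrays hold entrywise.

**Marginals.** Row sums $r_i>0$ and column sums $c_j>0$ have the same total. Nodes are labelled so that $r_1\ge\dots\ge r_N$. The number $L$ is an upper bound for all $r_i$ and $c_j$.

**Probability.** $\mathcal P(r,c)$ is the polytope of non-negative matrices with these marginals. Its dimension is $\nu=(N-1)^2$ and its volume is $V(r,c)$. In all probabilistic statements, $A$ is uniformly distributed on $\mathcal P(r,c)$, and $M=\mathbb E A$.

## Foreword

Leontief multipliers, Katz centralities and trophic levels are all of the form $(I-A)^{-1}f$, and often only the marginals of $A$ are known. Caravelli's notes on spectral methods[^1] are organized around this resolvent. They have no single main theorem, but they present an estimate for it, due to Bartolucci, Caccioli, Caravelli and Vivo:[^2]

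$$
(I-A)^{-1}\approx(I-\widehat A)^{-1}=I+\frac{\widehat A}{1-r\cdot c/\sum_i r_i},\qquad \widehat A=\frac{r\,c^\top}{\sum_i r_i}.\tag{1}
$$

The notes give no error bound for (1). The original paper asks for a quantitative account of its accuracy, for the effect of heterogeneity, and for approximations of higher rank.

**How well do the marginals determine the resolvent?** We answer this for a typical matrix with the given marginals, meaning one drawn uniformly from $\mathcal P(r,c)$. We replace $\widehat A$ by a Cauchy matrix $Z$, computed from the same $2N$ numbers, and prove the following.

- For all bounded marginals with row sums at most $q<1$, the error at node $k$ is $O(\sqrt{\log k/k})$, independently of $N$.
- There are marginals for which the error of (1) tends to a positive constant, while the new error is $O(\sqrt{\log N/N})$ at every node.
- For those marginals, no estimate achieves a smaller order.

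**Earlier work.** The idea that a uniform table follows a maximum-entropy matrix, and not the rank-1 table, is Barvinok's. The matrix $Z$ is the continuous version used by Barvinok and Hartigan.[^3] Doubly stochastic matrices were treated by Chatterjee, Diaconis and Sly,[^4] and integer tables with two-valued marginals by Dittmer, Lyu and Pak.[^5]

The closest general result is that of Lyu and Mukherjee.[^6] They compare $A$ with a matrix of independent entries and obtain concentration in cut norm. They require *tame* marginals, which in our scaling means that all entries of $Z$ have order $1/N$. Their comparison also loses a factor $e^{CN\log N}$ in probability, which is too much to control a single row. The same obstacle arises with the volume estimate of Barvinok and Rudelson,[^7] which is accurate to a factor $e^{O(N)}$.

The new ingredient here is a concentration inequality for single rows, Theorem 2. It needs no tameness and loses no factor depending on $N$.

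## 1. The Cauchy approximation of the resolvent

### 1.1 Definition

Let $Z$ maximize $\sum_{ij}\log Z_{ij}$ over $\mathcal P(r,c)$. By strict concavity and Lagrange multipliers, it is the unique positive matrix in the polytope of the form

$$
Z_{ij}=\frac1{\alpha_i+\beta_j}.
$$

The parameters minimize the convex function $\alpha\cdot r+\beta\cdot c-\sum_{ij}\log(\alpha_i+\beta_j)$.

The $i$-th row sum decreases strictly with $\alpha_i$. Hence $Z_1\ge Z_2\ge\dots\ge Z_N$, and

$$
Z_{kj}\le L/k,\qquad \|Z_k\|_2\le\sqrt{r_kL/k}.\tag{2}
$$

The columns are ordered by their sums in the same way. The $2\times2$ minors of $Z$ are nonzero multiples of $(\alpha_i-\alpha_k)(\beta_j-\beta_l)$, so $Z=\widehat A$ exactly when $r$ or $c$ is constant.

### 1.2 Error bounds

Write $x^A=(I-A)^{-1}f$ and $x^Z=(I-Z)^{-1}f$, and set

$$
B_m(t)=\frac Lm\,(37+12\log m+9t).
$$

**Theorem 1 (Resolvent from marginals).** *Let $r_1\le q<1$, $f\in[0,1]^N$ and $t\ge1$.*

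*(a) There is a constant $C$, depending only on $q$ and $L$, such that with probability at least $1-e^{-t}$,*

$$
|x^A_k-x^Z_k|\le C\sqrt{\frac{t+\log k}{k}}\qquad\text{for all }k=1,\dots,N.
$$

*(b) For each $m\le N$, with probability at least $1-4Ne^{-t}$,*

$$
\|x^A-x^Z\|_\infty\le\frac{r_1-r_m+\sqrt{2t}\,\|Z_m\|_2+B_m(t)}{(1-q)^2}.
$$

Both parts follow from an inequality that holds on every transportation polytope.

**Theorem 2 (Concentration of a single row).** *For arbitrary positive marginals, $x\in[0,1]^N$, $t>0$ and $k\le m\le N$,*

$$
\mathbb P\Big(\big((A-Z)x\big)_k>r_k-r_m+\sqrt{2t}\,\|Z_m\circ x\|_2+B_m(t)\Big)\le2e^{-t}.
$$

*Remarks.*

- Since $(A-Z)\mathbf 1=0$, replacing $x$ by $\mathbf 1-x$ bounds the lower tail.
- By Theorem 1(a), the error averaged over nodes is $O(\sqrt{\log N/N})$, however heterogeneous the marginals are.
- By Theorem 1(b) and (2), the error tends to zero at all nodes if $r_1-r_m\to0$ for some $m\gg\log N$.
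- One hub is enough to destroy tameness. Suppose $r=c$ and $r_2=\dots=r_N$. We may take $\alpha=\beta>0$, so $Z_{1j}\le2Z_{22}\le2r_2/(N-1)$ for $j\ge2$. Thus $Z_{11}\ge r_1-2r_2$, which need not vanish as $N$ grows.

### 1.3 An example, and optimality

Let $N$ be a multiple of 4 and let $f=\mathbf 1$. Give $N/4$ nodes, the *hubs*, the marginals $r_i=c_i=24/25$. Give the others $r_i=c_i=8/25$. Then

$$
Z_{ij}=\frac{12}{5N},\quad\frac{12}{25N},\quad\frac{12}{45N}
$$

when two, one or none of $i,j$ are hubs. Indeed, this matrix has the right marginals, and its reciprocals are additive because $5+45=2\cdot25$. Solving a $2\times2$ system gives:

| | hubs | other nodes |
|---|---|---|
| $x^Z$ | $725/173\approx4.19$ | $325/173\approx1.88$ |
| formula (1) | $11/3\approx3.67$ | $17/9\approx1.89$ |

**Theorem 3 (Optimality).** *For these marginals, with probability tending to one,*

$$
\|x^A-x^Z\|_\infty=O\big(\sqrt{\log N/N}\big),
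$$

*while formula (1) has error $272/519+o(1)$ at every hub. Moreover, there is $\kappa>0$ such that, for all large $N$, every deterministic vector $\hat x$ satisfies*

$$
\mathbb P\Big(\|x^A-\hat x\|_\infty\ge\kappa\sqrt{\log N/N}\Big)\ge\frac34 .
$$

The first sentence follows from the table and Theorem 1(b), with $m=N/4$ and $t=2\log N$. The lower bound is proved in Section 6.

## 2. Background concepts

We use three classical results.

**Brunn–Minkowski inequality.** Volume is log-concave under Minkowski combinations of convex bodies. A convex combination of transportation polytopes lies in the polytope of the combined marginals, so $\log V$ is concave.

**Efron's theorem.**[^8] If $y_1,\dots,y_N$ are independent with log-concave densities, and $\phi$ is non-decreasing in each variable, then $\mathbb E[\phi(y)\mid\sum_jy_j=\tau]$ is non-decreasing in $\tau$.

**Henk–Linke theorem.**[^9] Divide a $\nu$-dimensional polytope into the pyramids joining its centroid to its facets. For any linear subspace $E$, the pyramids whose facet normals lie in $E$ occupy at most a fraction $\dim E/\nu$ of the volume.

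### 2.1 Two rows

Fix $l<k$ and condition on all other rows. This fixes $s=A_l+A_k$. The row $A_k$ is then uniform on the slice of the box $\prod_j[0,s_j]$ with coordinate sum $r_k$. The row $A_l$ is uniform on the slice with sum $r_l$.

By Efron's theorem,

$$
x\cdot A_k\ \text{ is stochastically dominated by }\ x\cdot A_l\qquad\text{for every }x\ge0.\tag{3}
$$

In particular $M_1\ge\dots\ge M_N$, and therefore $M_{kj}\le L/k$.

### 2.2 Single entries

For a matrix $T\ge0$, translation by $T$ gives

$$
\mathbb P(A\ge T)=V(r-T\mathbf 1,\,c-T^\top\mathbf 1)/V(r,c),\tag{4}
$$

where $V=0$ if a marginal is non-positive.

So, for a cell $\omega=(i,j)$, the function $G(u)=\mathbb P(A_\omega\ge u)$ is log-concave with $G(0)=1$. This implies $G(u+v)\le G(u)G(v)$. Integrating over $v\ge0$ gives $\int_u^\infty G\le M_\omega G(u)$. Solving this differential inequality yields

$$
\mathbb E(A_\omega-u)_+\le M_\omega e^{-u/M_\omega}.
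$$

Three consequences are

$$
\mathbb EA_\omega^2\le2M_\omega^2,\qquad 
\mathbb P\big(A_\omega>(1+t)M_\omega\big)\le e^{-t},\qquad
\mathbb E\max_jA_{kj}\le\frac Ll(1+\log l)\quad(l\le k).\tag{5}
$$

The first follows by integration and the second by Markov's inequality. For the third, use $\max_jA_{kj}\le u+\sum_j(A_{kj}-u)_+$ with $u=(L/l)\log l$.

## 3. The volume of the polytope

Theorem 2 is invariant under permutations of the columns. In Sections 3 and 4 we therefore also assume $c_1\ge\dots\ge c_N$.

The plan is to dominate the upper tails of $A$ by independent exponential variables. Their means will form a second Cauchy matrix $Y$, which we then compare with $Z$ one row at a time.

### 3.1 The gradient

Let $\mathcal C$ be the space of matrices with zero marginals. Let $n_\omega$ be the orthogonal projection onto $\mathcal C$ of the matrix with a single 1 in cell $\omega$.

No two of these vectors are parallel. Indeed, since $N\ge3$, for $\omega\ne\omega'$ some $2\times2$ submatrix contains $\omega$ and avoids $\omega'$. Its alternating sign pattern belongs to $\mathcal C$.

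Increasing $r_i$ and $c_j$ by $u$ amounts, after a translation, to replacing the constraint $X_{ij}\ge0$ by $X_{ij}\ge-u$. The other constraints define a polytope with no facet parallel to this one, so the volumes of the parallel sections vary continuously.

Hence $\log V$ has a two-sided derivative in this direction, equal to

$$
\lambda_\omega=\frac{\operatorname{vol}_{\nu-1}(F_\omega)}{\|n_\omega\|_2\,V}\ge0,\qquad F_\omega=\mathcal P(r,c)\cap\{X_\omega=0\}.\tag{6}
$$

These directions span the space of marginals. Being concave, $\log V$ is therefore differentiable.[^10] Writing its gradient as $(a,b)$, we have $\lambda_{ij}=a_i+b_j$.

Exchanging $r_k$ and $r_l$ preserves $V$. Concavity then gives $(a_k-a_l)(r_l-r_k)\ge0$, and symmetry gives $a_k=a_l$ when $r_k=r_l$. The same holds for columns. Consequently

$$
Y_{ij}=1/\lambda_{ij}\in(0,\infty]
$$

is non-increasing in both indices.

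### 3.2 Exponential domination

By (4) and concavity,

$$
\mathbb P(A\ge T)\le\exp\Big(-\sum_\omega\lambda_\omega T_\omega\Big).\tag{7}
$$

Integrating over $T$ shows that $M\le Y$, and that $\mathbb E[A_\omega A_{\omega'}]\le Y_\omega Y_{\omega'}$ for $\omega\ne\omega'$. It also shows, for any set $S$ of cells, that

$$
\mathbb E\exp\Big(\sum_{\omega\in S}\theta_\omega A_\omega\Big)\le\prod_{\omega\in S}(1-\theta_\omega Y_\omega)^{-1}\qquad(0\le\theta_\omega<\lambda_\omega).\tag{8}
$$

The loss in the inequality $M\le Y$ is measured by

$$
\delta_\omega=1-\lambda_\omega M_\omega\in[0,1].
$$

### 3.3 Spanning forests

Regard the cells as the edges of the complete bipartite graph on rows and columns. Let $\operatorname{rk}(S)$ be the number of edges in a spanning forest of $S$.

**Lemma 4.** *Every set $S$ of cells satisfies $\sum_{\omega\in S}\delta_\omega\le\operatorname{rk}(S)$.*

*Consequently, let $h\ge0$ be a finite array on a submatrix, non-increasing in both directions for some ordering of its rows and columns. Then $\sum\delta_\omega h_\omega$ is at most the sum of $h$ over the cells in the first row or first column of that ordering.*

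*Proof.* The centroid $M$ is at distance $M_\omega/\|n_\omega\|_2$ from the hyperplane $X_\omega=0$. By (6), the pyramid over $F_\omega$ has volume $V\lambda_\omega M_\omega/\nu$. Thus $\sum_\omega\lambda_\omega M_\omega=\nu$.

The elements of $\mathcal C$ supported on $S$ form the cycle space of $S$, which has dimension $|S|-\operatorname{rk}(S)$. Every $n_\omega$ with $\omega\notin S$ is orthogonal to this space. The Henk–Linke theorem gives

$$
\sum_{\omega\notin S}\lambda_\omega M_\omega\le\nu-|S|+\operatorname{rk}(S).
$$

Subtracting from the total proves the first claim.

For the second, each non-empty level set $\{h>u\}$ is a staircase. Its cells in the first row or first column form a spanning tree of it. Apply the first claim and integrate over $u$. ∎

Apply the lemma to the first $k\ge2$ rows and the first two columns. This gives $k-1\le\sum_S\lambda_\omega M_\omega\le2L\lambda_{k2}$, so

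$$
Y_{kj}\le\frac{2L}{k-1}\le\frac{4L}k\qquad(k,j\ge2).\tag{9}
$$

The first column of $Y$ may be infinite and will be treated separately.

## 4. Comparison row by row

### 4.1 The excess mass of a row

For $k\ge2$, put

$$
d_k=\sum_{j\ge2}(Y_{kj}-M_{kj})=\sum_{j\ge2}\delta_{kj}Y_{kj}.
$$

**Lemma 5.** *For $k\ge4$ we have $d_k\le(L/k)(19+8\log k)$.*

*Proof.* **Step 1: some nearby row has small excess.** Let $m=\lfloor k/2\rfloor\ge2k/5$. Apply Lemma 4 to $Y$ on rows $m,\dots,k$ and columns $2,\dots,N$. Using (9),

$$
\sum_{l=m}^kd_l\le\sum_{j\ge2}Y_{mj}+\sum_{l=m+1}^kY_{l2}\le d_m+L+(k-m)\frac{2L}m .
$$

The term $d_m$ cancels. So some $l$ with $k/2<l\le k$ has

$$
d_l\le\frac L{k-m}+\frac{2L}m\le\frac{7L}k .\tag{10}
$$

If $l=k$ we are done, so assume $l<k$.

**Step 2: an identity for two rows.** Condition on the other rows as in Section 2.1. Put $\Delta=r_l-r_k\ge0$ and $\sigma=\max_js_j$. Let $y$ be uniform on the whole box, and let $g$ be the density of $\sum_jy_j$. This density is $C^1$, log-concave, and symmetric about $(r_l+r_k)/2$. Define

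$$
K(\tau)=\mathbb E\Big[\sum_jy_j(s_j-y_j)\ \Big|\ \sum_jy_j=\tau\Big].
$$

Both functions $\sigma\sum_jy_j\pm\sum_jy_j(s_j-y_j)$ are non-decreasing on the box. By Efron's theorem, $K$ is $\sigma$-Lipschitz.

The factor $y_j(s_j-y_j)$ vanishes at both ends of $[0,s_j]$. For a smooth function $\phi$, integration by parts in each coordinate therefore gives

$$
\int Kg\,\phi'\,d\tau=-\int(r_l+r_k-2\tau)\,g\,\phi\,d\tau .
$$

Thus $(Kg)'=(r_l+r_k-2\tau)g$, and $K$ is differentiable wherever $g>0$. Evaluate at $\tau=r_k$ and put $\theta=g'(r_k)/g(r_k)\ge0$. We obtain

$$
\theta K(r_k)\ge(\Delta-\sigma)_+ .\tag{11}
$$

**Step 3: averaging over the other rows.** Suppose $\Delta>0$. Moving a mass $u\in(0,\Delta/2)$ from $r_l$ to $r_k$ multiplies $V$ by $\mathbb E[g(r_k+u)/g(r_k)]$. The ratio inside the expectation is at least 1. Fatou's lemma then gives $a_k-a_l\ge\mathbb E\theta$.

Also, $\mathbb EK(r_k)=\mathbb E[A_k\cdot A_l]$. By Cauchy–Schwarz and (11),

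$$
(a_k-a_l)\,\mathbb E[A_k\cdot A_l]\ge\Big(\mathbb E\sqrt{(\Delta-\sigma)_+}\Big)^2\ge\frac{\big(\mathbb E(\Delta-\sigma)_+\big)^2}{\Delta}\ge\Delta-2\,\mathbb E\sigma .
$$

The inequality between the two ends is trivial when $\Delta=0$.

We now bound the left side column by column. For $j\ge2$,

$$
(a_k-a_l)\,\mathbb E[A_{kj}A_{lj}]\le(a_k-a_l)Y_{kj}Y_{lj}=Y_{lj}-Y_{kj}.
$$

For $j=1$, Cauchy–Schwarz and (5) give

$$
(a_k-a_l)\,\mathbb E[A_{k1}A_{l1}]\le2\lambda_{k1}M_{k1}M_{l1}\le2M_{l1}.
$$

Since $\sum_{j\ge2}Y_{ij}=d_i+r_i-M_{i1}$, the terms $\Delta$ cancel. Using (5) once more,

$$
d_k\le d_l+M_{l1}+M_{k1}+2\,\mathbb E\sigma\le d_l+\frac Ll(6+4\log l).
$$

The lemma follows from (10) and $l>k/2$. ∎

### 4.2 Comparing the two Cauchy matrices

**Lemma 6.** *For every $k$, the quantity $p=\sum_j(Z_{kj}-Y_{kj})_+$ is at most $4L/k$.*

*Proof.* The idea is that a discrepancy in row $k$ is repeated in every earlier row. Write $\lambda_{ij}-1/Z_{ij}=u_i-v_j$, and set

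$$
U=\{i:u_i<u_k\},\qquad W=\{j:v_j\ge u_k\}.
$$

The matrices $M$ and $Z$ have the same marginals, so

$$
\sum_{U^c\times W^c}(Z-M)+\sum_{U\times W}(M-Z)=0.\tag{12}
$$

**The first sum.** On $U^c\times W^c$,

$$
Z_{ij}-M_{ij}\ge Z_{ij}-Y_{ij}=Z_{ij}Y_{ij}(u_i-v_j)>0 .
$$

In row $k$, the right side sums to $p$. In a row $i\le k$ of $U^c$, each of the three factors is at least its value in row $k$. So the first sum in (12) is at least $p\,|\{i\le k:i\notin U\}|$.

**The second sum.** Put $\varepsilon_j=(M_{kj}-Z_{kj})_+\le L/k$. Since $M\le Y$, these numbers vanish outside $W$, and $\varepsilon_j\le Y_{kj}-Z_{kj}$ on $W$. Moreover,

$$
L\ge\sum_j\varepsilon_j=\sum_j(Z_{kj}-M_{kj})_+\ge p .
$$

On $U\times W$ we have $Y_{ij}-Z_{ij}=Z_{ij}Y_{ij}(v_j-u_i)>0$, possibly infinite. For $i\le k$, this is at least $Y_{kj}-Z_{kj}$, again by comparing factors.

Hence $H_{ij}=Z_{ij}+\varepsilon_j1_{\{i\le k\}}$ satisfies $\lambda_{ij}H_{ij}\le1$ on $U\times W$. It follows that $M_{ij}\ge(1-\delta_{ij})H_{ij}$ there. The second sum in (12) is thus at least

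$$
p\,|\{i\le k:i\in U\}|-\sum_{i,j}\delta_{ij}Z_{ij}-\sum_{i\le k}\sum_j\delta_{ij}\varepsilon_j .
$$

By Lemma 4, the first subtracted term is at most $r_1+c_1\le2L$. Ordering the columns by $\varepsilon_j$, the same lemma bounds the second by $L+(k-1)L/k\le2L$.

Adding the two estimates in (12) gives $0\ge kp-4L$. ∎

### 4.3 Proof of Theorem 2

**The case $m=k$.** For $k\le3$ the threshold exceeds $L\ge A_k\cdot x$, so assume $k\ge4$. By Lemmas 5 and 6 and by (2),

$$
D:=\sum_{j\ge2}(Y_{kj}-Z_{kj})_+\le d_k+Z_{k1}+p\le\frac Lk(24+8\log k).
$$

For $j\ge2$ let $\mu_j=x_jY_{kj}$. By (9), $\mu_j\le\bar y:=4L/k$. By (8), for $0\le\theta<1/\bar y$,

$$
\log\mathbb E\exp\Big(\theta\sum_{j\ge2}(x_jA_{kj}-\mu_j)\Big)\le\frac{\theta^2\|\mu\|_2^2}{2(1-\theta\bar y)}.
$$

The Chernoff bound[^11] gives, with probability at least $1-e^{-t}$,

$$
\sum_{j\ge2}x_jA_{kj}\le\sum_{j\ge2}\mu_j+\sqrt{2t}\,\|\mu\|_2+t\bar y .
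$$

The terms on the right satisfy

$$
\sum_{j\ge2}\mu_j\le Z_k\cdot x+D,\qquad\|\mu\|_2\le\|Z_k\circ x\|_2+\sqrt{\bar yD},\qquad\sqrt{2t\bar yD}\le t\bar y+D/2 .
$$

By (5), $A_{k1}\le(1+t)L/k$ with probability at least $1-e^{-t}$. On both events,

$$
\big((A-Z)x\big)_k\le\sqrt{2t}\,\|Z_k\circ x\|_2+\tfrac32D+2t\bar y+(1+t)\frac Lk\le\sqrt{2t}\,\|Z_k\circ x\|_2+B_k(t).
$$

**The case $m>k$.** Apply (3) to $\mathbf 1-x$. It shows that $A_k\cdot x$ is stochastically dominated by $r_k-r_m+A_m\cdot x$. Since $Z_k\cdot x\ge Z_m\cdot x$, the bound for row $m$ completes the proof. ∎

## 5. From rows to the resolvent

Both $x^A$ and $x^Z$ lie in $[0,(1-q)^{-1}]^N$. Their difference $\eta=x^A-x^Z$ satisfies

$$
\eta=A\eta+\xi,\qquad\xi=(A-Z)x^Z .\tag{13}
$$

The vector $x^Z$ is deterministic, so Theorem 2 applies to $(1-q)x^Z$.

### 5.1 Proof of Theorem 1(b)

Apply Theorem 2 to both tails of each $\xi_k$, with second index $\max(k,m)$. The quantities $\|Z_m\|_2$ and $B_m(t)$ are non-increasing in $m$. A union bound and the inequality $\|\eta\|_\infty\le\|\xi\|_\infty/(1-q)$ give the claim. ∎

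### 5.2 Proof of Theorem 1(a)

The first few nodes may have errors of order one, and we must show that these do not spread. Put

$$
w_k=\min\Big(1,\sqrt{(t+\log k)/k}\Big),\qquad\psi=(I-Z)^{-1}w\ge w .
$$

The sequence $w$ is non-increasing, and $w_j/w_k\le\sqrt{k/j}$ for $j\le k$. Constants below depend only on $q$ and $L$.

**Step 1: $\psi\le C_1w$.** Since $\psi=w+Z\psi$ and the rows of $Z$ decrease, $\psi$ is non-increasing. Therefore

$$
(1-q)\psi_k\le w_k+\sum_{j<k}Z_{kj}\psi_j .
$$

With $Q_k=\max_{j\le k}\psi_j/w_j$, this gives

$$
(1-q)\frac{\psi_k}{w_k}\le1+\sum_{j<k}Z_{kj}\sqrt{k/j}\;Q_j .
$$

Let $\gamma=(1-q)/(4L)$. By (2), the terms with $j\le\gamma^2k$ contribute at most $2L\gamma Q_k=(1-q)Q_k/2$. The others contribute at most $\gamma^{-1}\sum_{j<k}Z_{1j}Q_j$. Both bounds are non-decreasing in $k$, so

$$
Q_k\le\frac2{1-q}\Big(1+\gamma^{-1}\sum_{j<k}Z_{1j}Q_j\Big).
$$

As $\sum_jZ_{1j}\le q$, the discrete Gronwall inequality gives

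$$
Q_k\le C_1:=\frac2{1-q}\exp\frac{8Lq}{(1-q)^2}.
$$

**Step 2: a good event.** Let $t_k=t+2\log k+3\le4(t+\log k)$. Apply Theorem 2, with $m=k$ and parameter $t_k$, to both tails for $(1-q)x^Z$ and to the upper tail for $\psi/C_1$. The total failure probability is at most $6\sum_ke^{-t_k}\le e^{-t}$.

By (2) and Step 1,

$$
\|Z_k\circ\psi\|_2^2\le\frac{LC_1}k(Z\psi)_k\le\frac{LC_1^2w_k}k .
$$

So on the good event, for every $k$ with $w_k<1$,

$$
|\xi_k|\le C_2w_k,\qquad\big((A-Z)\psi\big)_k\le C_3w_k^{3/2}.
$$

**Step 3: a maximum principle.** Choose $\varepsilon\in(0,1)$ with $C_3\sqrt\varepsilon\le1/2$. Put

$$
\Lambda=\max\Big(2C_2,\ \frac1{(1-q)\varepsilon}\Big),\qquad h=|\eta|-\Lambda\psi .
$$

If $w_k>\varepsilon$, then $h_k\le0$, because $|\eta_k|\le(1-q)^{-1}$.

If $w_k\le\varepsilon$, then $\psi_k-(A\psi)_k\ge w_k/2$, and (13) gives $h_k\le(Ah)_k$.

Thus $\max_k(h_k)_+\le q\max_k(h_k)_+$, which forces $h\le0$. We conclude that $|\eta|\le\Lambda C_1w$. ∎

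## 6. The lower bound

We complete the proof of Theorem 3. Throughout, $N$ is large and $L=1$.

If $\|\hat x-x^Z\|_\infty>1/2$, the claim follows from the upper bound. Otherwise $\hat x_j-\hat x_{j'}\ge1$ whenever $j$ is a hub and $j'$ is not. Consider the residual

$$
\rho=\mathbf 1+A\hat x-\hat x=(I-A)(x^A-\hat x).
$$

Since $\|\rho\|_\infty\le2\|x^A-\hat x\|_\infty$, it suffices to find one large coordinate of $\rho$.

**Few entries are small.** By symmetry, $Y$ and $\delta$ are constant on each of the four blocks. Lemma 4 gives $\sum_\omega\delta_\omega\le2N-1$, so $\delta_\omega\le32/N$. Lemma 6 with $k=N$ gives

$$
Y_\omega\ge Y_{NN}\ge\frac4{15N}-\frac{16}{3N^2}\ge\frac1{4N}.
$$

By (7), the integrand in

$$
\delta_\omega Y_\omega=\int_0^\infty\big(e^{-u/Y_\omega}-\mathbb P(A_\omega>u)\big)\,du
$$

is non-negative. Restricting the integral to $[\varepsilon Y_\omega,2\varepsilon Y_\omega]$ gives

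$$
\mathbb P(A_\omega\le\varepsilon Y_\omega)\le2\varepsilon+\delta_\omega/\varepsilon .
$$

Taking $\varepsilon=1/200$ and $\ell=1/(800N)$, we get $\mathbb P(A_\omega\le\ell)\le1/64$.

**Independent $2\times2$ blocks.** Split the rows into $N/2$ pairs. Pair each hub column with a different non-hub column. This defines $N/4$ disjoint $2\times2$ blocks in each pair of rows.

Condition on the marginals of every block and on all entries outside the blocks. The upper-left entries of the blocks are then independent and uniform on intervals.

Call a block *good* if its interval has length at least $\ell$. This length is at least the smaller diagonal entry of the block, so a block is bad with probability at most $1/32$. By Markov's inequality, with probability at least $7/8$, at most a quarter of the blocks are bad. In that case at least $N/4$ row pairs contain at least $N/8$ good blocks each.

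**A moderate deviation.** Let $k$ be the first row of such a pair. Then $\rho_k$ is a constant plus the sum, over its blocks, of the terms $(\hat x_j-\hat x_{j'})A_{kj}$. Each good term is uniform on an interval of length at least $\ell$.

Cut each such interval into equal pieces of length between $\ell$ and $2\ell$. Condition on the pieces that occur and on the bad blocks. What remains is a constant plus at least $N/8$ independent uniform variables of comparable lengths. Its standard deviation is at least $\kappa_1/\sqrt N$, for an absolute constant $\kappa_1>0$.

Apply the Berry–Esseen theorem to the tail pointing away from zero. With $\Phi$ the standard normal distribution function,

$$
\mathbb P\Big(|\rho_k|\ge\kappa_1\sqrt{\tfrac{\log N}{2N}}\Big)\ge1-\Phi\Big(\sqrt{\tfrac12\log N}\Big)-O(N^{-1/2})\ge N^{-1/3}.
$$

Different row pairs are conditionally independent. So at least one has such a deviation, except with probability $\exp(-N^{2/3}/4)$. The overall probability is at least $7/8-o(1)\ge3/4$. ∎

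## 7. A low-rank form

Formula (1) is convenient because it avoids a large inversion. This feature survives, by a standard expansion of Cauchy matrices.[^12]

Take $L\ge1$, and shift the parameters so that $\min_i\alpha_i=\min_j\beta_j\ge1/(2L)$. For positive numbers $\zeta_1,\dots,\zeta_R$, let $\Pi_s(u)=\prod_{n\le s}\frac{u-\zeta_n}{u+\zeta_n}$. Telescoping gives

$$
Z^{(R)}_{ij}:=\sum_{s=1}^R\frac{2\zeta_s\,\Pi_{s-1}(\alpha_i)\,\Pi_{s-1}(\beta_j)}{(\alpha_i+\zeta_s)(\beta_j+\zeta_s)}=Z_{ij}\big(1-\Pi_R(\alpha_i)\Pi_R(\beta_j)\big).
$$

Let the $\zeta_s$ run through a geometric grid of ratio 2 covering $[1/(2L),N^2]$, with each point repeated $\lceil\log_3N\rceil$ times. Then $|\Pi_R|\le1/N$ on this interval, and $|\Pi_R|\le1$ on $(0,\infty)$. Rows with $\alpha_i>N^2$ have sum at most $1/N$.

Hence $\|Z-Z^{(R)}\|_\infty\le1/N$ in the maximum row sum norm. For $N\ge2/(1-q)$, it follows that

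$$
\big\|(I-Z)^{-1}-(I-Z^{(R)})^{-1}\big\|_\infty\le\frac2{(1-q)^2N}.
$$

This is below the order of the errors in Theorem 1. Once $\alpha$ and $\beta$ are known, the Woodbury formula reduces the estimate to an inversion of size $R=O(\log N\,\log(LN))$.

**Retrospective.** For a uniformly chosen sub-stochastic matrix, the marginals determine the influence of node $k$ to within $O(\sqrt{\log k/k})$. The Cauchy resolvent attains this accuracy, while the rank-1 formula can remain wrong as $N\to\infty$.

The results have three limits:

- They concern the uniform ensemble. In the configuration model the mean matrix is $\widehat A$, and a given empirical network need not be typical of either ensemble.
- The constant in Theorem 1(a) grows exponentially with $L/(1-q)^2$. The constants in Theorems 1(b) and 2 do not.
- No vanishing error is claimed at a bounded number of nodes whose row sums stand apart above all the others.

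[^1]: F. Caravelli, *Spectral Methods in Complex Systems*, arXiv:2509.05793 (2025), Chapter 2, "Rank-1 resolvent approximation."

[^2]: S. Bartolucci, F. Caccioli, F. Caravelli and P. Vivo, *Phys. Rev. Research* **5**, 033123 (2023). The questions appear in the Discussion of arXiv:2009.06307.

[^3]: A. Barvinok, "What does a random contingency table look like?", *Combin. Probab. Comput.* **19** (2010); A. Barvinok and J. A. Hartigan, "Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes," *Adv. Appl. Math.* **45** (2010).

[^4]: S. Chatterjee, P. Diaconis and A. Sly, "Properties of uniform doubly stochastic matrices," arXiv:1010.6136.

[^5]: S. Dittmer, H. Lyu and I. Pak, "Phase transition in random contingency tables with non-uniform margins," arXiv:1903.08743.

[^6]: H. Lyu and S. Mukherjee, "Large random matrices with given margins," arXiv:2407.14942.

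[^7]: A. Barvinok and M. Rudelson, "A quick estimate for the volume of a polyhedron," *Israel J. Math.* (2024).

[^8]: B. Efron, "Increasing properties of Pólya frequency functions," *Ann. Math. Statist.* **36**, 272–279 (1965).

[^9]: M. Henk and E. Linke, "Cone-volume measures of polytopes," *Adv. Math.* **253**, 50–62 (2014), Theorem 1.1.

[^10]: R. T. Rockafellar, *Convex Analysis*, Princeton University Press (1970), Theorem 25.2.

[^11]: S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press (2013), Section 2.4.

[^12]: See B. Beckermann and A. Townsend, "On the singular values of matrices with displacement structure," *SIAM J. Matrix Anal. Appl.* **38** (2017).
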